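\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Shortest vectors and smallest generators]
{Shortest vectors and smallest generators for a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polynomial reduction asks for an algebraic integer which generates a given number field and whose conjugates are as small as possible. It defines the canonical polynomial of a field in PARI/GP and in the LMFDB.

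We prove that this problem is NP-hard under randomized reductions, even to within any constant factor, and even for totally real fields with symmetric Galois group that are given with an integral basis. In degree $n$ it is as hard as the shortest vector problem for arbitrary lattices of rank $n-1$, with an arbitrarily small loss in the approximation factor. The reason is a realization theorem: from any lattice one can construct, in randomized polynomial time, a number field $K$ such that $\OO_K/\Z$ agrees with the lattice up to scaling and an exponentially small distortion. No unproved hypothesis is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We show that finding a smallest integral generator of a number field $K$ is NP-hard under randomized reductions, even if the ring of integers $\OO_K$ is known; see Theorem \ref{thm:introhard}. We also identify the source of the difficulty: the problem in degree $n$ contains the shortest vector problem in rank $n-1$.

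In degree two the difficulty lies entirely in $\OO_K$. A smallest integral generator of $\Q(\sqrt D)$ is $\sqrt d$ or $(1+\sqrt d)/2$, where $d$ is the squarefree part of $D$. In general, computing $\OO_K$ is polynomial-time equivalent to finding the largest squarefree divisor of an integer, by a theorem of Chistov (see \cite{BL}). To our knowledge, no hardness result was known once an integral basis is supplied.

The argument runs as follows. We first compute $\OO_K$ for a family of fields in which the dual of $\OO_K/\Z$ is cut out by $n-1$ independent congruences (Theorem \ref{thm:ring}). We then show that lattices cut out by such congruences approximate every lattice (Proposition \ref{prop:lift}). An elementary sieve joins the two steps (Proposition \ref{prop:sieve}). It is the only place where the construction uses randomness.

\subsection{Background on polynomial reduction and shortest vectors}

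\subsubsection{Polynomial reduction}
Let $K$ have degree $n$, and let $\sigma(\alpha)\in\mathbb C^n$ be the vector of conjugates of $\alpha\in K$. An \emph{integral generator} is an element $\alpha\in\OO_K$ with $K=\Q(\alpha)$. For $p\in\{2,\infty\}$ put
\[
\mu_p(K):=\min\{\|\sigma(\alpha)\|_p \mid \alpha\text{ is an integral generator of }K\}.
\]
The number $\|\sigma(\alpha)\|_2^2$ is usually written $T_2(\alpha)$, and $\|\sigma(\alpha)\|_\infty$ is the \emph{house} of $\alpha$.

Cohen and Diaz y Diaz \cite{CD} introduced an algorithm which looks for generators with small $T_2$ by lattice reduction. Taking the exact minimum and breaking ties gives the \emph{reduced defining polynomial} of $K$. This polynomial is computed by the PARI/GP function \texttt{polredabs}, and it is used to present fields and to label their ideals in the LMFDB; see \cite[Section 1]{CPS}. The algorithms in use enumerate lattice points and take time exponential in the degree. Allombert remarked in 2003 that it is not clear whether the high cost of \texttt{polredabs} can be avoided if one insists on the smallest polynomial \cite{All}. For the related problem in which size is measured by the coefficients, G\'elin and Joux give an enumeration algorithm \cite{GJ}, and Bhargava and Vemulapalli prove upper bounds for the minimum \cite{BV}.

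\subsubsection{Shortest vectors}
For a lattice $\Gamma$, let $\lambda_p(\Gamma)$ be the least $\ell_p$-norm of a nonzero vector. We call a quantity $\lambda$ \emph{hard to approximate within $\gamma$} if distinguishing $\lambda\le d$ from $\lambda>\gamma d$, for a given rational number $d$, is NP-hard under randomized polynomial-time reductions with bounded error. We use two known results.

\begin{theorem}\label{thm:svp}
\leavevmode
\begin{enumerate}
\item \textup{(Khot \cite{Kho})} The Euclidean minimum $\lambda_2$ is hard to approximate within any constant.
\item \textup{(Dinur \cite{Din})} There is $c>0$ such that, for sublattices of $\Z^r$, the minimum $\lambda_\infty$ is hard to approximate within $r^{c/\log\log r}$.
\end{enumerate}
\end{theorem}

The exact case of (1) is due to Ajtai \cite{Ajt}, and Wan has given a deterministic reduction for (1) \cite{WanA}.

\subsection{Main result}
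An \emph{$\Sn$-field} is a number field of degree $n$ whose Galois closure has the full symmetric group.

\begin{theorem}[Theorem \ref{thm:hard}]\label{thm:introhard}
For totally real $\Sn$-fields $K$ given with an integral basis, $n$ being part of the input,
\begin{enumerate}
\item $\mu_2(K)$ is hard to approximate within any constant;
\item $\mu_\infty(K)$ is hard to approximate within $n^{c/\log\log n}$, for some $c>0$.
\end{enumerate}
In particular, unless $\mathrm{NP}\subset\mathrm{BPP}$, the reduced defining polynomial cannot be computed from an integral basis in randomized polynomial time.
\end{theorem}

For $\mu_2$ the reduction takes rank $n-1$ to degree $n$ and loses only a factor $1+\eps$, where $\eps$ may be exponentially small. There is also a simple reduction in the opposite direction; see Theorem \ref{thm:equiv}. Thus any improvement in polynomial reduction, in running time or in approximation factor, carries over to general lattices.

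\subsubsection{Realization of a lattice}
For a totally real field $K$, let $\sigma_0(\alpha)$ be the orthogonal projection of $\sigma(\alpha)$ to the hyperplane $H=\{x\in\R^n\mid\sum x_i=0\}$. Then $\sigma_0(\OO_K)\cong\OO_K/\Z$ is a lattice in $H$. Theorem \ref{thm:introhard} is deduced from the following statement.

\begin{theorem}[proved in Section \ref{sec:real}]\label{thm:real}
There is a randomized algorithm with the following properties. Its input is a basis $y_1,\dots,y_{n-1}\in\Q^n$ of $H$, where $n\ge3$, and rational numbers $\eps,\delta\in(0,1)$. Its running time is polynomial in $1/\delta$ and in the binary length of the input. With probability at least $1-\delta$ it returns a totally real $\Sn$-field $K$, an integral basis $1,\alpha_1,\dots,\alpha_{n-1}$, and a rational number $S\ge1/\eps$ such that
\[
\sigma_0(\alpha_k)=S\cdot Ay_k\qquad(1\le k\le n-1)
\]
for a linear map $A:H\to H$ with $\|A-1\|\le\eps$.
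\end{theorem}

The similarity class of $\sigma_0(\OO_K)$ is the \emph{shape} of $K$. Bhargava and Harron proved that shapes of $\Sn$-fields are equidistributed for $n=3,4,5$ \cite{BH}. Theorem \ref{thm:real} makes no statement about distribution. What matters here is that the field is found efficiently, uniformly in the degree.

\subsubsection{Rings of integers defined by congruences}
The main obstacle is that we must know $\OO_K$ for a field with a very large discriminant. We use an idea of Kedlaya \cite{Ked}: if $P'$ has only rational roots $c_1,\dots,c_{n-1}$, then the discriminant of $f=vP-u$ is a product of linear forms in $u$, to which a squarefree sieve applies.

Kedlaya makes the discriminant squarefree. We instead force a prescribed square $N_k^2$ to divide the $k$-th linear form, and we sieve only the cofactors. Each square produces an explicit new algebraic integer. A comparison of discriminants then shows that these integers, together with the standard order of $f$, exhaust $\OO_K$. The outcome is that $\OO_K/\Z$ is dual to
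\[
M=\{g\in\Z[z]\mid \deg g\le n-2,\ g(c_k)\equiv0\bmod N_k\text{ for all }k\}.
\]

\subsubsection{Choice of the moduli}
It remains to choose the $c_k$ and $N_k$ so that $M$ is close to a large multiple of a given lattice. Paz and Schnorr \cite{PS} approximate any lattice by one with cyclic quotient in $\Z^{n-1}$, by scaling a basis and perturbing it slightly. We follow the same principle. Our congruences must in addition be evaluations of polynomials, and this is achieved by a recursion in a Newton-type basis.

\begin{remark}[Comparison with hardness results for ideal lattices]\label{rmk:compare}
The closest earlier work is that of Martin \cite[Theorem 1.1]{Mar}. He gives a deterministic, dimension-preserving reduction from general lattices to invertible ideals of monogenic orders in totally real fields. Those orders need not be maximal; their maximality is tied to a conjecture on discriminants of symmetric matrices \cite[Conjecture 4.1]{Mar}. Hardness is also known for the closest vector problem and the $\ell_\infty$ shortest vector problem on cyclotomic ideals \cite{LFP,FLLP}, and for the Euclidean shortest vector problem on cyclic lattices \cite{WanB}.

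In all of these results the hard instance is carried by an ideal. The input to polynomial reduction is a field alone, so the instance has to be carried by the maximal order itself. Theorem \ref{thm:real} provides this. Unlike Martin's reduction, ours is randomized. We also make no claim about minimizing the coefficients or the discriminant of a defining polynomial.
\end{remark}

\textbf{Organization.} Sections \ref{sec:pencil} and \ref{sec:ring} introduce the family of fields and determine their rings of integers and Galois groups. Section \ref{sec:sieve} contains the sieve, and Section \ref{sec:lift} constructs the moduli. Theorem \ref{thm:real} is proved in Section \ref{sec:real}, and the hardness results in Section \ref{sec:hard}.

\part{Arithmetic Theory}

In Part 1, we construct number fields whose rings of integers are given by an explicit formula.

\section*{Notations}

\begin{itemize}
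\item We fix $n\ge3$ and put $m=n-1$. Let $n_0$ be the product of the primes dividing $n$.

\item $H\subset\R^n$ is the hyperplane $\sum x_i=0$. The symbol $\|\cdot\|$ denotes the Euclidean norm or the associated operator norm.

\item For a number field $K$, we write $d_K$ for the absolute value of its discriminant.

\item If $K=\Q(\theta)$ is totally real, its embeddings are ordered by the size of the conjugates of $\theta$. We put $\Lambda_K=\sigma_0(\OO_K)$. This lattice has covolume $(d_K/n)^{1/2}$, and
\begin{equation}\tag{N1}\label{eq:pyth}
\|\sigma(\alpha)\|^2=\|\sigma_0(\alpha)\|^2+(\Tr\alpha)^2/n .
\end{equation}

\item $\Q[z]_{<k}$ and $\Z[z]_{<k}$ consist of the polynomials of degree less than $k$. We put $V=\Q[z]_{<m}$ and $V_\Z=\Z[z]_{<m}$.

\item If $\varphi$ has degree $n$ and distinct roots $\theta_1,\dots,\theta_n$, Lagrange interpolation reads
\begin{equation}\tag{N2}\label{eq:lagrange}
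g(z)=\sum_{i=1}^n\frac{g(\theta_i)}{\varphi'(\theta_i)}\cdot\frac{\varphi(z)}{z-\theta_i}\qquad(\deg g\le m).
\end{equation}
Suppose that $\varphi\in\R[z]$ has real roots $\theta_1<\dots<\theta_n$. Comparing coefficients of $z^m$ shows that
\[
\Phi_\varphi:V\otimes\R\longrightarrow H,\qquad g\longmapsto\bigl(g(\theta_i)/\varphi'(\theta_i)\bigr)_{i}
\]
is well defined. It is an isomorphism, with inverse given by \eqref{eq:lagrange}.
\end{itemize}

\section{A polynomial with rational critical points}\label{sec:pencil}

This section introduces a polynomial $P$ depending on a parameter $T$, and its limit $P^\circ$ as $T\to\infty$.

\begin{definition}\label{def:P}
Let $T$ be an indeterminate or a positive integer.
\begin{enumerate}
\item For $1\le k\le m$ put
\[
b_k=kT+1,\qquad c_k=T/b_k,\qquad \ell_k^\circ=kz-1,\qquad \ell_k=b_kz-T=T\ell_k^\circ+z .
\]
\item Let $P$ and $P^\circ$ be the polynomials in $z$ with zero constant term and derivatives $n\ell_1\cdots\ell_m$ and $n\ell_1^\circ\cdots\ell_m^\circ$.
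\item Put
\[
a_k=b_k^mP(c_k),\qquad E_{ij}=b_j^ma_i-b_i^ma_j,\qquad E=\prod_kb_k\prod_{i<j}E_{ij}.
\]
\end{enumerate}
\end{definition}

Note that $T^{-m}P$ is a polynomial in $z$ and $1/T$ which specializes to $P^\circ$ at $1/T=0$.

\begin{lemma}\label{lem:P}
\leavevmode
\begin{enumerate}
\item If $T$ is an indeterminate, then $a_k\in\Q[T]$, and $E$ is a nonzero element of $\Q[T]$ of degree $O(n^3)$.
\item Let $T$ be a positive multiple of $(n!)^2$. Then $P\in\Z[z]$ has leading coefficient $b_1\cdots b_m$, and its other coefficients are divisible by every prime factor of $T$. Moreover, $a_k$ is an integer divisible by $T$ and prime to $b_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_i$ be the $i$-th elementary symmetric function of $b_1,\dots,b_m$, and put $B_k=\prod_{i\ne k}b_i$. Then $P=\sum_{i=1}^nP_iz^i$ with
\begin{equation}\label{eq:coeff}
P_i=\frac ni(-T)^{n-i}e_{i-1},\qquad
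a_k=B_kT^n+\sum_{i=1}^mP_iT^ib_k^{m-i}.
\end{equation}
Thus $a_k$ is a polynomial in $T$ of degree at most $2n$. If $(n!)^2\mid T$ and $i\le n$, then $T/i$ is an integer divisible by every prime factor of $T$. This gives the assertions on $P$ in (2), and $T\mid a_k$.

Since $e_{m-1}\equiv B_k \bmod b_k$, Equation \eqref{eq:coeff} yields
\begin{equation}\label{eq:akmod}
ma_k\equiv(m-n)B_kT^n=-B_kT^n\pmod{b_k}.
\end{equation}
This holds in $\Q[T]$ in case (1) and in $\Z$ in case (2). In both cases $b_k$ is prime to $T$. It is also prime to $b_i$ for $i\ne k$, because $b_i-b_k=(i-k)T$ and, in case (2), $i-k$ divides $T$. Hence $a_k$ is prime to $b_k$. In case (1) it follows that $E_{ij}\equiv-b_i^ma_j\not\equiv0\bmod b_j$, so $E\neq0$.
\end{proof}

The next lemma will make our fields totally real.

\begin{lemma}\label{lem:real}
For $1\le k\le m-1$, let $I_k$ be the open interval with endpoints $P^\circ(1/k)$ and $P^\circ(1/(k+1))$. Let $t^\circ\in\Q$ be the midpoint of a shortest $I_k$. Then $P^\circ-t^\circ$ has $n$ distinct real roots.
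\end{lemma}

\begin{proof}
The critical points $1/m<\dots<1/2<1$ of $P^\circ$ are simple. Hence $I_k$ and $I_{k+1}$ lie on the same side of their common endpoint, and the shorter is contained in the longer. The substitution $z=1/w$ gives
\[
|I_k|=n\int_k^{k+1}\psi(w)\,dw,\qquad \psi(w)=w^{-m-2}\prod_{j=1}^m|w-j|.
\]
For $0<w<m$ we have $\psi(w+1)=r(w)\psi(w)$, where
\[
r(w)=\frac{w}{m-w}\Bigl(\frac w{w+1}\Bigr)^{m+2}
\]
is increasing. So $r(k)\le|I_{k+1}|/|I_k|\le r(k+1)$ for $1\le k\le m-2$, and these ratios are nondecreasing in $k$. The lengths $|I_k|$ are therefore first nonincreasing and then nondecreasing. It follows that a shortest interval lies in all the others, so $t^\circ\in I_k$ for every $k$.

Thus $P^\circ-t^\circ$ has a root in each of the $m-1$ intervals $(1/(k+1),1/k)$. The image of $(1,\infty)$ under $P^\circ$ is a half-line containing $I_1$, and the image of $(-\infty,1/m)$ is a half-line containing $I_{m-1}$. This gives two further roots.
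\end{proof}

\section{Formula for the ring of integers}\label{sec:ring}

In this section, we determine $\OO_K$ for fields defined by $vP-u$, under a squarefreeness condition on $u$ and $v$.

\subsection{Admissible data and good pairs}

\begin{definition}\label{def:adm}
\leavevmode
\begin{enumerate}
\item A tuple of integers $(T,N_1,\dots,N_m)$ is \emph{admissible} if $T$ is a positive multiple of $(n!)^2$, the integer $E$ is nonzero, and the $N_k$ are pairwise coprime and prime to $TE$. We then put $N=|N_1\cdots N_m|$ and
\[
M=\{g\in V_\Z\mid N_k\text{ divides }b_k^{m-1}g(c_k)\text{ for }1\le k\le m\}.
\]
\item Given an admissible tuple, a pair of integers $(u,v)$ is \emph{adapted} if $v$ is a prime not dividing $TNE$, if $u\equiv n_0\bmod T$, and if $N_k^2$ divides
\[
F_k:=va_k-ub_k^m
\]
for every $k$. We then put $f=vP-u$ and $L_k=F_k/(n_0N_k^2)$.
\item An adapted pair is \emph{good} if $vL_1\cdots L_m$ is squarefree and $|L_1|>1$.
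\end{enumerate}
\end{definition}

We fix an admissible tuple for the rest of the section. Note that $F_k=b_k^mf(c_k)$.

\begin{lemma}\label{lem:adapted}
\leavevmode
\begin{enumerate}
\item $V_\Z/M$ is cyclic of order $N$.
\item For a prime $v\nmid TNE$, the integers $u$ such that $(u,v)$ is adapted form one residue class modulo $TN^2$.
\item If $(u,v)$ is adapted, then the $L_k$ are integers prime to $T$, the polynomial $f$ is Eisenstein at every prime dividing $n$, and
\[
|\disc f|=n^n(n_0v)^mN^2\,|L_1\cdots L_m|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $b_k\mid E$, the integer $b_k$ is prime to $N_k$. So the map $V_\Z\to\prod_k\Z/N_k\Z$ whose kernel is $M$ is already onto on constants. This proves (1). Part (2) is the Chinese remainder theorem.

By Lemma \ref{lem:P}(2), $F_k\equiv-n_0\bmod T$. Thus $F_k/n_0\equiv-1\bmod T/n_0$. Every prime factor of $T$ divides $T/n_0$, and $n_0$ is prime to $N_k$, so $L_k$ is an integer prime to $T$. If $p\mid n$, then $p^2\mid T$, and $p$ divides $u$ exactly once. Lemma \ref{lem:P}(2) now shows that $f$ is Eisenstein at $p$. Finally, $f$ has leading coefficient $vb_1\cdots b_m$ and critical points $c_k$, so
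\[
|\disc f|=n^n(vb_1\cdots b_m)^m\prod_k|f(c_k)|=n^nv^m\prod_k|F_k|.\qedhere
\]
\end{proof}

\subsection{Integral elements}
Let $(u,v)$ be adapted. Then $f$ is irreducible, and we put $K=\Q(\theta)$ with $f(\theta)=0$. Define $\xi_0,\dots,\xi_m$ and $\omega_1,\dots,\omega_m$ in $K$ by
\[
\frac{f(z)}{z-\theta}=\sum_{i=0}^m\xi_iz^i,\qquad
\omega_k=-\frac{F_k}{N_k\,\ell_k(\theta)}=\frac{b_k^{m-1}}{N_k}\cdot\frac{f(c_k)}{c_k-\theta}.
\]
For $\alpha\in K$ and $g\in V$ put $\langle\alpha,g\rangle=\Tr\bigl(\alpha\, g(\theta)/f'(\theta)\bigr)$.

\begin{proposition}\label{prop:integral}
The elements $\xi_i$ and $\omega_k$ are algebraic integers. The pairing $\langle\ ,\ \rangle$ identifies $K/\Q$ with the dual of $V$, and
\begin{equation}\label{eq:pairing}
\langle\xi_i,g\rangle=\text{the coefficient of $z^i$ in $g$},\qquad
\langle\omega_k,g\rangle=\frac{b_k^{m-1}g(c_k)}{N_k}.
\end{equation}
\end{proposition}

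\begin{proof}
At a finite place of $K$, the Gauss norm of $f$ is at most $1$ and that of $z-\theta$ is at least $1$. The Gauss norm is multiplicative, so the $\xi_i$ are integral.

For $\omega_k$, consider $\chi(X)=b_k^mf((X+T)/b_k)$. It has integer coefficients, because $b_k$ divides the leading coefficient of $f$. Since $f'(c_k)=0$, it has the form $\chi=F_k+\sum_{i=2}^n\chi_iX^i$. It vanishes at $\ell_k(\theta)=-F_k/(N_k\omega_k)$. Multiplying this relation by $\omega_k^n/F_k$ gives
\[
\omega_k^n+\sum_{i=2}^n(-1)^i\chi_i\frac{F_k^{i-1}}{N_k^i}\,\omega_k^{n-i}=0 .
\]
The coefficients are integers, since $N_k^2\mid F_k$ and $2(i-1)\ge i$.

Formula \eqref{eq:pairing} follows from \eqref{eq:lagrange}, by comparing coefficients and by putting $z=c_k$. As $\xi_m$ is a nonzero rational number, $\Q$ pairs trivially with $V$. The classes of $\xi_0,\dots,\xi_{m-1}$ then form the basis dual to $1,z,\dots,z^{m-1}$.
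\end{proof}

\begin{theorem}\label{thm:ring}
If $(u,v)$ is good, then
\[
\OO_K=\Z+\sum_{i=0}^{m-1}\Z\xi_i+\sum_{k=1}^m\Z\omega_k,\qquad
d_K=n^n(n_0v)^m|L_1\cdots L_m|,
\]
and $\OO_K/\Z$ is the lattice dual to $M$ under $\langle\ ,\ \rangle$.
\end{theorem}

\begin{proof}
Put $R_f=\Z+\sum_{i<m}\Z\xi_i$ and $\OO=R_f+\sum_k\Z\omega_k$. By Proposition \ref{prop:integral}, these are subgroups of $\OO_K$, so they meet $\Q$ in $\Z$. By \eqref{eq:pairing}, the duals of $R_f/\Z$ and $\OO/\Z$ are $V_\Z$ and $M$. Hence $[\OO:R_f]=N$.

The element $\xi_i$ is a polynomial in $\theta$ of degree $m-i$ with the same leading coefficient as $f$. Comparison with the power basis gives $\disc R_f=\disc f$. By Lemma \ref{lem:adapted}(3),
\[
[\OO_K:\OO]^2\,d_K=|\disc\OO|=n^n(n_0v)^m|L_1\cdots L_m|.
\]
Since $L_1\cdots L_m$ is squarefree, a prime $p$ dividing $[\OO_K:\OO]$ must divide $nv$.

If $p\mid n$, then $f$ is Eisenstein at $p$. If $p=v$, then $v\nmid L_1$ gives $v\nmid u$, and $v\nmid E$ gives $v\nmid b_1\cdots b_m$. So $z^nf(1/z)$, which has the same discriminant as $f$, is Eisenstein at $v$. A root of an Eisenstein polynomial generates the maximal order over $\Z_p$. In both cases, therefore, $d_K$ and $\disc f$ have the same $p$-adic valuation, and $p\nmid[\OO_K:R_f]$. Hence $\OO=\OO_K$.
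\end{proof}

\begin{remark}
The group $R_f$ is the order attached to $f$ by Birch and Merriman \cite{BM}. By Lemma \ref{lem:adapted}(1), the quotient $\OO_K/R_f$ is cyclic, so $R_f$ is a Bass order \cite[Theorem 2.1]{LW}. Its shape is determined by the $n$ roots of $f$, whereas the space of shapes has dimension $n(n-1)/2-1$. The remaining freedom comes from the passage to $\OO_K$, which is governed by the $N_k$.
\end{remark}

\subsection{The Galois group}
A subfield would produce a short vector in $\Lambda_K$, by Minkowski's theorem in the form used by Hunter \cite{Hun}. This gives the following criterion.

\begin{corollary}\label{cor:galois}
Suppose that $(u,v)$ is good, that $K$ is totally real, and that $\lambda_2(\Lambda_K)^2>n^5v$. Then $K$ is an $\Sn$-field.
\end{corollary}

\begin{proof}
Suppose that $K'\subset K$ has degree $d$ with $1<d<n$. Then $d_{K'}^{\,n/d}$ divides $d_K$. The primes dividing $L_1\cdots L_m$ divide $d_K$ exactly once, so they do not divide $d_{K'}$. The exponent of $v$ in $d_K$ is $n-1$, so its exponent in $d_{K'}$ is at most $d-1$. As $n^nn_0^m\le n^{2n}$, we obtain
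\[
d_{K'}\le n^{2d}v^{d-1}\le(n^4v)^{d-1}.
\]
The lattice $\Lambda_{K'}$ has rank $d-1$ and covolume at most $d_{K'}^{1/2}$. By Minkowski's theorem it has a nonzero vector of squared length at most $dn^4v$. The inclusion $\Lambda_{K'}\to\Lambda_K$ multiplies squared lengths by $n/d$. This contradicts the hypothesis, so the Galois group is primitive.

Since $|L_1|>1$, there is a prime $p\mid L_1$. It exceeds $n$ and divides $d_K$ exactly once. An inertia group at $p$ is therefore generated by a transposition. A primitive permutation group containing a transposition is the full symmetric group.
\end{proof}

\part{Algorithmic Theory}

In Part 2, we choose the parameters of Part 1 so that $\Lambda_K$ approximates a given lattice.

\section*{Notations}

\begin{itemize}
\item Rational numbers are written in binary, and polynomials and matrices as full lists of coefficients. The \emph{size} of an object is the length of this description.
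\item A number field is given by an irreducible polynomial. A Euclidean lattice is given by a rational basis or a rational Gram matrix.
\item We use without comment that the following take polynomial time: the extended Euclidean algorithm in $\Q[T]$, approximation of real roots to a given number of bits, Hermite normal forms and linear systems over $\Z$ \cite{KB}, and primality testing \cite{AKS}.
\end{itemize}

\section{Good pairs: a squarefree sieve}\label{sec:sieve}

This section finds a good pair with $u/v$ close to a prescribed value. The prime $v$ is chosen after all other parameters, which makes the error terms of the sieve negligible.

\begin{proposition}\label{prop:sieve}
Given an admissible tuple, rational numbers $t$ and $\delta\in(0,1)$, and a positive integer $v_0$, one can find with probability at least $1-\delta$ a good pair $(u,v)$ such that
\[
v\ge v_0,\qquad |u-tvT^m|\le v .
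\]
The running time is polynomial in $1/\delta$ and in the size of the input.
\end{proposition}

\begin{proof}
Put $e=\lceil\log_2|E|\rceil$ and $X=\lceil4m(e+1)/\delta\rceil$. Let $W$ be the product of the primes $p\le X$ not dividing $T$, and put
\[
Q=TN^2W,\qquad C=\max_k\bigl(|a_k|+(|t|T^m+1)b_k^m\bigr).
\]
Choose a power of two $v_1>\max(v_0,Q|E|)$ such that
\begin{equation}\label{eq:vlarge}
2Q\bigl(m\sqrt{Cv}+me+3\bigr)\le\delta v/4\qquad\text{for all }v\ge v_1 .
\end{equation}
We can take $v_1$ of size polynomial in $1/\delta$ and in the size of the input. By Chebyshev's estimate, testing polynomially many random integers in $[v_1,2v_1)$ yields a prime $v$ with probability at least $1-\delta/2$. This prime does not divide $QE$.

By Lemma \ref{lem:adapted}(2), the adapted values of $u$ are $u_0+TN^2s$ with $s\in\Z$. Each $L_k$ is a linear function of $s$ with slope
\[
-b_k^m\,\frac{T}{n_0}\cdot\frac{N^2}{N_k^2}.
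\]
Let $p\nmid Tv$ be a prime. We claim:
\begin{enumerate}
\item[(a)] if $p$ divides $F_j$ and $F_k$ with $j\ne k$, then $p\mid E$;
\item[(b)] for $i\in\{1,2\}$ and each $k$, the condition $p^i\mid L_k$ holds on at most one class of $s$ modulo $p^i$.
\end{enumerate}
Claim (a) follows from $b_k^mF_j-b_j^mF_k=vE_{jk}$. Claim (b) is clear if $p$ does not divide the slope. Otherwise $p\mid b_k$, or $p\mid N_j$ for some $j\ne k$. In the first case $F_k\equiv va_k\not\equiv0\bmod p$ by Lemma \ref{lem:P}(2). In the second, $p\mid F_j$ and $p\nmid E$, so $p\nmid F_k$ by (a). In either case $p$ never divides $L_k$.

Every prime $p\mid W$ exceeds $m$. By (b), some class of $s$ modulo $p$ makes all the $L_k$ prime to $p$, and we find one by trial. Combining these classes gives a class of adapted $u$ modulo $Q$ on which no $L_k$ has a prime factor $p\le X$. Let $Y$ be the power of two with $v/(2Q)<Y\le v/Q$. Choose $u$ uniformly among the first $Y$ members of this class that exceed $tvT^m$. Then $|u-tvT^m|\le v$, and $0<|L_k|\le Cv$.

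We count the choices for which $(u,v)$ is not good.
\begin{itemize}
\item If $v\mid L_k$, then $v\mid u$. This happens at most once, since $Y\le v$ and $v\nmid Q$.
\item The equality $|L_1|=1$ holds at most twice.
\item If $p^2\mid L_k$ with $p\ne v$, then $p\nmid T$ and $X<p\le\sqrt{Cv}$. By (b), each pair $(p,k)$ accounts for at most $Y/p^2+1$ choices. The total is at most $m(Y/X+\sqrt{Cv})$.
\item If $p\ne v$ divides two of the $L_k$, then $p>X$, and $p\mid E$ by (a). There are at most $e$ such primes, so the total is at most $me(Y/X+1)$.
\end{itemize}
By \eqref{eq:vlarge}, the proportion of these choices is at most
\[
\frac{m(e+1)}X+\frac{m\sqrt{Cv}+me+3}Y\le\frac\delta4+\frac\delta4 .\qedhere
\]
\end{proof}

\section{Admissible data with a prescribed limit}\label{sec:lift}

This section constructs admissible tuples for which $T^{1-m}M$ tends to a given lattice in $V$. All computations here are deterministic.

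\begin{definition}
A basis $g_1^\circ,\dots,g_m^\circ$ of $V$ is \emph{triangular} if
\[
g_k^\circ=h_k^\circ\,\ell_{k+1}^\circ\cdots\ell_m^\circ
\qquad\text{with }h_k^\circ\in\Q[z]_{<k}\text{ and }h_1^\circ=1 .
\]
\end{definition}

\begin{lemma}\label{lem:triangular}
Given a basis of $V$, one can compute in polynomial time a basis $w_1,\dots,w_m$ of its $\Z$-span and a rational number $\nu>0$ such that $\nu w_1,\dots,\nu w_m$ is triangular.
\end{lemma}

\begin{proof}
The values $g(1/j)$, $1\le j\le m$, are coordinates on $V$. A Hermite normal form in these coordinates gives a basis with $w_k(1/j)=0$ for $j>k$. Then $\ell_{k+1}^\circ\cdots\ell_m^\circ$ divides $w_k$. For $k=1$ the quotient is a nonzero constant. We make it positive by changing the sign of $w_1$, and let $\nu$ be its inverse.
\end{proof}

\begin{proposition}\label{prop:lift}
Given a triangular basis $g_1^\circ,\dots,g_m^\circ$, one can compute in polynomial time polynomials $g_k\in\Q[T,z]$ and $N_k\in\Q[T]$, and a positive integer $T_0$, with the following properties.
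\begin{enumerate}
\item $g_k=T^{m-1}g_k^\circ+(\text{terms of lower degree in }T)$.
\item If $T$ is a positive multiple of $T_0$, then $(T,N_1,\dots,N_m)$ is admissible.
\item For such $T$, the polynomials $g_1,\dots,g_m$ form a basis of $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} For $j\le k$ put $g_{j,k}^\circ=h_j^\circ\ell_{j+1}^\circ\cdots\ell_k^\circ$. The polynomials $g_{1,k}^\circ,\dots,g_{k,k}^\circ$ are linearly independent, so they form a basis of $\Q[z]_{<k}$. Since $\Q[z]_{<k+1}=\Q[z]_{<k}+z\Q[z]_{<k}$, for $k<m$ we can write
\[
h_{k+1}^\circ=\sum_{j=1}^kq_{j,k}\,g_{j,k}^\circ\qquad\text{with }q_{j,k}\in\Q[z]_{<2}.
\]
Let $T$ be an indeterminate. Put $h_1=1$, and define recursively
\begin{equation}\label{eq:rec}
g_{j,k}=h_j\,\ell_{j+1}\cdots\ell_k,\qquad
h_{k+1}=h_k+s_kz\,g_{1,k}+T\sum_{j=1}^kq_{j,k}\,g_{j,k},
\end{equation}
where the integers $s_k\ge0$ are chosen below. Note that $g_{k,k}=h_k$. By induction, $g_{j,k}$ has degree less than $k$ in $z$, and it equals $T^{k-1}g_{j,k}^\circ$ plus terms of lower degree in $T$. We set
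\[
g_k=g_{k,m},\qquad N_k=b_k^{k-1}h_k(c_k)\in\Q[T].
\]
Then (1) holds. By \eqref{eq:rec}, $h_k$ takes the value $1$ at $T=z=0$. Hence $N_k$ takes the value $1$ at $T=0$.

\emph{Choice of $s_k$.} We have $b_{k+1}\ell_i(c_{k+1})=(i-k-1)T^2$ and $g_{1,k}=\ell_2\cdots\ell_k$. Therefore
\[
N_{k+1}=(-1)^{k-1}(k-1)!\,T^{2k-1}s_k+(\text{a polynomial independent of }s_k).
\]
The polynomial $G_k=EN_1\cdots N_k$ is nonzero by Lemma \ref{lem:P}(1). A nonzero complex root of $G_k$ is a root of $N_{k+1}$ for at most one value of $s_k$, and $0$ is never a root of $N_{k+1}$. So some $s_k\le\deg G_k=O(n^3)$ makes $N_{k+1}$ prime to $G_k$ in $\Q[T]$. We find it by trial, and we compute a relation
\begin{equation}\label{eq:bezout}
U_kN_{k+1}+U'_kG_k=\rho_k,\qquad U_k,U'_k\in\Z[T],\quad\rho_k\in\Z_{>0}.
\end{equation}

Let $D$ be a common denominator of all the $q_{j,k}$. Then $D^{k-1}g_{j,k}\in\Z[T,z]$. Each of the $m-1$ steps of \eqref{eq:rec} multiplies a bound for the coefficients by a factor of polynomial size. So all the objects above have polynomial size and are computed in polynomial time. Let $T_0$ be a multiple of $(n!D)^2\rho_1\cdots\rho_{m-1}$, of polynomial size, which exceeds the real roots of $E$.

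\emph{Proof of \textup{(2)}.} Let $T$ be a positive multiple of $T_0$. Then $E$ is a nonzero integer. The polynomials $Tq_{j,k}$ lie in $\Z[z]$ and vanish modulo every prime $p\mid T$. By \eqref{eq:rec}, $h_k\in\Z[z]$ and $h_k(0)\equiv1\bmod p$. So $N_k$ is an integer with $N_k\equiv1\bmod p$, and it is prime to $T$. By \eqref{eq:bezout}, a common prime factor of the integers $N_{k+1}$ and $G_k$ would divide $\rho_k$, hence $T$. There is thus no such prime. Since $N_1=1$, the tuple is admissible.

\emph{Proof of \textup{(3)}.} Let $M_k\subset\Z[z]_{<k}$ be the span of $g_{1,k},\dots,g_{k,k}$. Then $M_1=\Z$ and $M_k=\ell_kM_{k-1}+\Z h_k$. We must show that $M_m=M$.

Let $J_j$ be the kernel of the ring homomorphism $\Z[z]\to\Z/N_j\Z$ sending $z$ to $Tb_j^{-1}$. Then $M=V_\Z\cap J_1\cap\dots\cap J_m$. The ideal $J_j$ contains $\ell_j$ and $h_j$, hence $M_j$. If it contains $M_k$, then it contains $h_{k+1}$ by \eqref{eq:rec}, hence $M_{k+1}$. Thus $M_m\subset M$.

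Since $\gcd(b_k,T)=1$, the map $\Z[z]_{<k}\to\Z$, $g\mapsto b_k^{k-1}g(c_k)$, is onto. By Gauss's lemma its kernel is $\ell_k\Z[z]_{<k-1}$. It sends $h_k$ to $N_k\neq0$, so
\[
[\Z[z]_{<k}:M_k]=|N_k|\cdot[\Z[z]_{<k-1}:M_{k-1}].
\]
Therefore $[V_\Z:M_m]=N$. By Lemma \ref{lem:adapted}(1) this is also the index of $M$.
\end{proof}

\section{Realization of a lattice by a ring of integers}\label{sec:real}

This section proves Theorem \ref{thm:real}. We first record that $\Phi_\varphi(g)$ is continuous in $\varphi$ and $g$, with a modulus of polynomial size.

\begin{lemma}\label{lem:cont}
Let $\varphi^\circ\in\Q[z]$ have degree $n$ and $n$ distinct real roots, let $g^\circ\in V$, and let $\kappa\in(0,1)$ be rational. One can compute in polynomial time a rational $\kappa'>0$ with the following property. If $\varphi\in\R[z]$ has degree at most $n$, if $g\in V\otimes\R$, and if their coefficients are within $\kappa'$ of those of $\varphi^\circ$ and $g^\circ$, then $\varphi$ has $n$ distinct real roots and
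\[
\|\Phi_\varphi(g)-\Phi_{\varphi^\circ}(g^\circ)\|\le\kappa .
\]
\end{lemma}

\begin{proof}
Let $\theta_i^\circ$ be the roots of $\varphi^\circ$. By Cauchy's bound and Mahler's root separation bound \cite{Mah}, we can compute an integer $R\ge2$ of polynomial size that bounds, in absolute value, the coefficients of $\varphi^\circ$ and $g^\circ$, the roots $\theta_i^\circ$, the inverse of the leading coefficient of $\varphi^\circ$, and the numbers $1/(\theta_i^\circ-\theta_j^\circ)$ for $i\ne j$.

Let $0<r\le1/(3R)$ and put $\kappa'=r(2R)^{-2n}/(n+2)$. The two values $\varphi^\circ(\theta_i^\circ\pm r)$ have opposite signs and absolute value at least $r(2R)^{-n}$. On $[-2R,2R]$ we have $|\varphi-\varphi^\circ|<r(2R)^{-n}$. So $\varphi$ has a root $\theta_i$ in each of the $n$ disjoint intervals $(\theta_i^\circ-r,\theta_i^\circ+r)$. By the mean value theorem,
\[
|g(\theta_i)-g^\circ(\theta_i^\circ)|+|\varphi'(\theta_i)-(\varphi^\circ)'(\theta_i^\circ)|\le rR^{O(n)},
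\]
with an absolute implied constant. Also $|g^\circ(\theta_i^\circ)|\le R^{2n}$ and $|(\varphi^\circ)'(\theta_i^\circ)|\ge R^{-n}$. It therefore suffices to take $r=\kappa R^{-cn}$ for a large absolute constant $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We may assume that $\eps\le1/2$. Put $\varphi^\circ=P^\circ-t^\circ$, with $t^\circ$ as in Lemma \ref{lem:real}. Let $y_1^*,\dots,y_m^*$ be the basis of $H$ dual to $y_1,\dots,y_m$.

\textbf{Step (1): the target.} Using \eqref{eq:lagrange} and approximations to the roots of $\varphi^\circ$, compute rational approximations $w_k\in V$ to $\Phi_{\varphi^\circ}^{-1}(y_k^*)$. Polynomially many bits of precision ensure that
\[
\Phi_{\varphi^\circ}(w_k)=B_0y_k^*\quad(1\le k\le m)\qquad\text{for a linear map $B_0$ with }\|B_0-1\|\le\eps/4 .
\]
Apply the unimodular change of basis of Lemma \ref{lem:triangular} to the $w_k$ and the $y_k^*$, and the dual change to the $y_k$. This does not alter $B_0$, and it can be undone on the $\alpha_k$ at the end. So we may assume that the $g_k^\circ=\nu w_k$ form a triangular basis. Apply Proposition \ref{prop:lift} to this basis.

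\textbf{Step (2): the choice of $T$.} Choose a rational $\kappa\in(0,1)$ of polynomial size with $\kappa\sum_k\|y_k\|\le\nu\eps/4$. The expressions $T^{-m}P$ and $T^{1-m}g_k$ are polynomials in $z$ and $1/T$ of polynomial size. They specialize to $P^\circ$ and $g_k^\circ$ at $1/T=0$. By Lemma \ref{lem:cont}, we can thus compute a positive multiple $T$ of $T_0$, of polynomial size, with the following property. Whenever $|t-t^\circ|\le1/T$, the polynomial $\varphi=T^{-m}P-t$ has $n$ distinct real roots, and
\[
\|\Phi_\varphi(T^{1-m}g_k)-\nu B_0y_k^*\|\le\kappa\qquad(1\le k\le m).
\]
For such $t$, define a linear map $B:H\to H$ by
\begin{equation}\label{eq:B}
\Phi_\varphi(T^{1-m}g_k)=\nu By_k^* .
\end{equation}
Every $x\in H$ equals $\sum_k(x\cdot y_k)y_k^*$. Hence $\|B-B_0\|\le\eps/4$, and $\|B-1\|\le\eps/2$.

\textbf{Step (3): the field.} Let $D_0$ be a common denominator of the $y_k$. Choose $v_0$ of polynomial size such that, for all $v\ge v_0$, the number $S=vT/\nu$ satisfies
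\begin{equation}\label{eq:S}
S\ge1/\eps,\qquad S^2>4D_0^2\,n^5v .
\end{equation}
Apply Proposition \ref{prop:sieve} to the tuple $(T,N_1,\dots,N_m)$ and to $t^\circ$, $\delta$, $v_0$. With probability at least $1-\delta$ we obtain a good pair $(u,v)$. Put $t=u/(vT^m)$. Then $|t-t^\circ|\le1/T$ and $f=vT^m\varphi$. So the field $K$ defined by $f$ is totally real.

\textbf{Step (4): the integral basis.} By Theorem \ref{thm:ring} and Proposition \ref{prop:lift}(3), there are $\alpha_1,\dots,\alpha_m\in\OO_K$ whose classes form the basis of $\OO_K/\Z$ dual to $g_1,\dots,g_m$. We find them as integer combinations of the $\xi_i$ and $\omega_k$, using \eqref{eq:pairing}. Then $1,\alpha_1,\dots,\alpha_m$ is an integral basis.

Since $K$ is totally real, $\langle\alpha,g\rangle=\sigma_0(\alpha)\cdot\Phi_f(g)$. So the $\sigma_0(\alpha_k)$ form the basis of $H$ dual to the vectors
\[
\Phi_f(g_k)=\frac1{vT}\,\Phi_\varphi(T^{1-m}g_k)=S^{-1}By_k^*,
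\]
where we used \eqref{eq:B}. Hence $\sigma_0(\alpha_k)=SAy_k$, where $A$ is the inverse transpose of $B$. It satisfies $\|A-1\|\le(\eps/2)/(1-\eps/2)\le\eps$.

Finally, a nonzero vector in the $\Z$-span of the $y_k$ has length at least $1/D_0$. Thus $\lambda_2(\Lambda_K)\ge S/(2D_0)$. By \eqref{eq:S} and Corollary \ref{cor:galois}, $K$ is an $\Sn$-field.
\end{proof}

\section{Hardness of finding a smallest generator}\label{sec:hard}

This section derives the complexity statements from Theorem \ref{thm:real}.

\subsection{From a lattice to a field}

\begin{proposition}\label{prop:transfer}
Suppose that we are in one of the following cases:
\[
\left\{
\begin{array}{l}
p=2,\ \ \Gamma\text{ is a Euclidean lattice of rank }m\ge2,\text{ and }n=m+1;\\
p=\infty,\ \ \Gamma\text{ is a nonzero sublattice of }\Z^r\text{ with }r\ge2,\text{ and }n=2r.
\end{array}\right.
\]
Let $\eta,\delta\in(0,1)$ be rational. In time polynomial in $1/\delta$ and the size of the input, one can find with probability at least $1-\delta$ a totally real $\Sn$-field $K$, an integral basis, and a rational $S\ge1/\eta$ such that
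\begin{equation}\label{eq:mu}
(1-\eta)S\lambda_p(\Gamma)\le\mu_p(K)\le(1+\eta)S\lambda_p(\Gamma).
\end{equation}
For $p=2$ one also obtains an isomorphism $\iota:\OO_K/\Z\to\Gamma$ whose $\Q$-linear extension satisfies
\begin{equation}\label{eq:iota}
(1-\eta)S\|\iota(\alpha)\|\le\|\sigma_0(\alpha)\|\le(1+\eta)S\|\iota(\alpha)\|\qquad(\alpha\in K).
\end{equation}
\end{proposition}

\begin{proof}
Define norms on $H$ by $|x|_2=\|x\|$ and $|x|_\infty=\frac12(\max_ix_i-\min_ix_i)$. In both cases $\|x\|/(2\sqrt n)\le|x|_p\le\|x\|$. For a totally real field of degree $n$ and any element $\alpha$,
\begin{equation}\label{eq:translate}
|\sigma_0(\alpha)|_p\le\min_{a\in\Z}\|\sigma(\alpha-a)\|_p\le|\sigma_0(\alpha)|_p+\sqrt n/2 .
\end{equation}
Indeed, the minimum over real $a$ equals $|\sigma_0(\alpha)|_p$, and we may round $a$ to an integer.

Let $\lambda'\le1$ be a positive rational lower bound for $\lambda_p(\Gamma)$ of polynomial size. Put $\eps=\eta\lambda'/(10n)$. We construct a lattice $\Lambda\subset H\cap\Q^n$ of rank $n-1$ whose minimum for $|\cdot|_p$ lies between $(1-\eps)\lambda_p(\Gamma)$ and $(1+\eps)\lambda_p(\Gamma)$.
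\begin{itemize}
\item For $p=2$, Gram--Schmidt orthonormalization gives an isometry $\Gamma\otimes\R\to H$. Replacing the square roots in it by rational approximations gives a rational map that changes lengths by a factor between $1-\eps$ and $1+\eps$. Let $\Lambda$ be the image of $\Gamma$.
\item For $p=\infty$, put $j(x)=(x,-x)\in H$, so that $|j(x)|_\infty=\|x\|_\infty$. Let $\Gamma'\subset\Z^n$ be a lattice spanning the orthogonal complement of $j(\Gamma)$ in $H$. Put $\Lambda=j(\Gamma)\oplus R\,\Gamma'$, where $R=2n\|x_1\|_\infty$ for a basis vector $x_1$ of $\Gamma$. A vector of $\Lambda$ outside $j(\Gamma)$ has Euclidean length at least $R$, so its norm $|\cdot|_\infty$ exceeds $\|x_1\|_\infty$. The minimum of $\Lambda$ is therefore $\lambda_\infty(\Gamma)$.
\end{itemize}

Apply Theorem \ref{thm:real} to a basis of $\Lambda$. Then $\Lambda_K=SA\Lambda$, and $|Ay-y|_p\le2\sqrt n\,\eps|y|_p$ for $y\in H$. So the minimum of $\Lambda_K$ for $|\cdot|_p$ lies between $(1-4n\eps)S\lambda_p(\Gamma)$ and $(1+4n\eps)S\lambda_p(\Gamma)$. For $p=2$ the same estimate applies to each vector, which gives \eqref{eq:iota}.

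An $\Sn$-field has no subfield other than $\Q$ and itself. Its integral generators are thus exactly the elements of $\OO_K\setminus\Z$. Since $\sqrt n/2\le n\eps S\le\eta S\lambda_p(\Gamma)/10$, Equation \eqref{eq:translate} gives \eqref{eq:mu}.
\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{thm:hard}
For totally real $\Sn$-fields given with an integral basis, $\mu_2$ is hard to approximate within any constant, and $\mu_\infty$ is hard to approximate within $n^{c/\log\log n}$ for some $c>0$. If the reduced defining polynomial of such fields can be computed in randomized polynomial time, then $\mathrm{NP}\subset\mathrm{BPP}$.
\end{theorem}

\begin{proof}
Given $\Gamma$ and a threshold $d$, apply Proposition \ref{prop:transfer} with $\eta=1/3$ and a small constant $\delta$. Put $d'=4Sd/3$. If $\lambda_p(\Gamma)\le d$, then $\mu_p(K)\le d'$. If $\lambda_p(\Gamma)>2\gamma d$, then $\mu_p(K)>\gamma d'$. The first two assertions now follow from Theorem \ref{thm:svp}, after decreasing $c$ in the case $p=\infty$.

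If $z^n+r_1z^{n-1}+r_2z^{n-2}+\cdots$ is the reduced defining polynomial of a totally real field $K$, then $\mu_2(K)^2=r_1^2-2r_2$. This gives the last assertion.
\end{proof}

For the $T_2$-norm we can be more precise. A nonzero $x\in\Gamma$ is \emph{$\gamma$-short} if $\|x\|\le\gamma\lambda_2(\Gamma)$. An integral generator $\alpha$ is \emph{$\gamma$-short} if $\|\sigma(\alpha)\|\le\gamma\mu_2(K)$.

\begin{theorem}\label{thm:equiv}
Let $n\ge3$ and $\gamma\ge1$. Consider totally real $\Sn$-fields given with an integral basis.
\begin{enumerate}
\item For rational $\eps,\delta\in(0,1)$, finding a $(1+\eps)\gamma$-short vector in a Euclidean lattice of rank $n-1$ reduces to finding a $\gamma$-short integral generator of one such field. The reduction succeeds with probability at least $1-\delta$, in time polynomial in $1/\delta$ and the size of the input. If $\gamma=1$, it can be made to return a shortest vector.
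\item Finding a $(\gamma^2+1/4)^{1/2}$-short integral generator of such a field reduces, in deterministic polynomial time, to finding a $\gamma$-short vector in one Euclidean lattice of rank $n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Proposition \ref{prop:transfer} with $\eta=\eps/3$. Let $\alpha$ be a $\gamma$-short integral generator of $K$. Then $\iota(\alpha)\ne0$, and \eqref{eq:mu} and \eqref{eq:iota} give
\[
\|\iota(\alpha)\|\le\frac{\|\sigma(\alpha)\|}{(1-\eta)S}\le\frac{1+\eta}{1-\eta}\,\gamma\lambda_2(\Gamma)\le(1+\eps)\gamma\lambda_2(\Gamma).
\]
After scaling, the Gram matrix of $\Gamma$ is integral, so all squared lengths are integers. If $\gamma=1$ and $3\eps\|x_1\|^2<1$ for a basis vector $x_1$, then $\|\iota(\alpha)\|^2<\lambda_2(\Gamma)^2+1$. In that case $\iota(\alpha)$ is a shortest vector.

For (2), the Gram matrix of $\Lambda_K$ is rational by \eqref{eq:pyth}. Lift a $\gamma$-short vector of $\Lambda_K$ to $\alpha\in\OO_K$ with $|\Tr\alpha|\le n/2$. Then $\alpha$ is a generator, and
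\[
\|\sigma(\alpha)\|^2\le\gamma^2\lambda_2(\Lambda_K)^2+n/4\le(\gamma^2+1/4)\,\mu_2(K)^2 .
\]
Here we used $\lambda_2(\Lambda_K)\le\mu_2(K)$, and $\mu_2(K)^2\ge n$, which follows from the inequality of arithmetic and geometric means.
\end{proof}

\begin{remark}
The same fields transfer the closest vector problem. Let $w\in\Gamma\otimes\Q$, and choose $\beta\in K$ with $\iota(\beta)=w$. By \eqref{eq:iota}, \eqref{eq:translate} and $S\ge1/\eta$,
\[
(1-\eta)\operatorname{dist}(w,\Gamma)\le S^{-1}\min_{\alpha\in\OO_K}\|\sigma(\beta-\alpha)\|\le(1+\eta)\operatorname{dist}(w,\Gamma)+\eta\sqrt n/2 .
\]
As $\eta$ may be exponentially small, rounding a field element to a nearest algebraic integer in degree $n$ is as hard as the closest vector problem in rank $n-1$.
\end{remark}

\begin{thebibliography}{FLLP26}

\bibitem[AKS04]{AKS} M. Agrawal, N. Kayal, and N. Saxena, \emph{PRIMES is in P}, Ann. of Math. \textbf{160} (2004), 781--793.

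\bibitem[Ajt98]{Ajt} M. Ajtai, \emph{The shortest vector problem in $L_2$ is NP-hard for randomized reductions}, Proc. 30th ACM STOC (1998), 10--19.

\bibitem[All03]{All} B. Allombert, message quoted in K. Belabas, \emph{Re: polredabs() again}, pari-dev mailing list, April 2003, \url{https://pari.math.u-bordeaux.fr/archives/pari-dev-0304/msg00017.html}.

\bibitem[BH16]{BH} M. Bhargava and P. Harron, \emph{The equidistribution of lattice shapes of rings of integers in cubic, quartic, and quintic number fields}, Compos. Math. \textbf{152} (2016), 1111--1120.

\bibitem[BV26]{BV} M. Bhargava and S. Vemulapalli, \emph{The existence of small defining polynomials for number fields, II}, arXiv:2611.09031.

\bibitem[BM72]{BM} B. J. Birch and J. R. Merriman, \emph{Finiteness theorems for binary forms with given discriminant}, Proc. London Math. Soc. (3) \textbf{24} (1972), 385--394.

\bibitem[BL94]{BL} J. A. Buchmann and H. W. Lenstra, Jr., \emph{Approximating rings of integers of number fields}, J. Th\'eor. Nombres Bordeaux \textbf{6} (1994), 221--260.

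\bibitem[CD91]{CD} H. Cohen and F. Diaz y Diaz, \emph{A polynomial reduction algorithm}, S\'em. Th\'eor. Nombres Bordeaux (2) \textbf{3} (1991), 351--360.

\bibitem[CPS20]{CPS} J. Cremona, A. Page, and A. V. Sutherland, \emph{Sorting and labelling integral ideals in a number field}, arXiv:2005.09491.

\bibitem[Din02]{Din} I. Dinur, \emph{Approximating $\mathrm{SVP}_\infty$ to within almost-polynomial factors is NP-hard}, Theoret. Comput. Sci. \textbf{285} (2002), 55--71.

\bibitem[FLLP26]{FLLP} Y. Feng, J. Liu, H. Luo, and Y. Pan, \emph{$\mathrm{SVP}_\infty$ is NP-hard for power-of-two cyclotomic ideals}, arXiv:2611.14334.

\bibitem[GJ16]{GJ} A. G\'elin and A. Joux, \emph{Reducing number field defining polynomials: an application to class group computations}, LMS J. Comput. Math. \textbf{19} (2016), suppl. A, 315--331.

\bibitem[Hun57]{Hun} J. Hunter, \emph{The minimum discriminants of quintic fields}, Proc. Glasgow Math. Assoc. \textbf{3} (1957), 57--67.

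\bibitem[KB79]{KB} R. Kannan and A. Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. \textbf{8} (1979), 499--507.

\bibitem[Ked12]{Ked} K. S. Kedlaya, \emph{A construction of polynomials with squarefree discriminants}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3025--3033.

\bibitem[Kho05]{Kho} S. Khot, \emph{Hardness of approximating the shortest vector problem in lattices}, J. ACM \textbf{52} (2005), 789--808.

\bibitem[LW85]{LW} L. S. Levy and R. Wiegand, \emph{Dedekind-like behavior of rings with $2$-generated ideals}, J. Pure Appl. Algebra \textbf{37} (1985), 41--58.

\bibitem[LFP26]{LFP} J. Liu, Y. Feng, and Y. Pan, \emph{CVP is NP-complete for principal cyclotomic ideals}, arXiv:2608.23828.

\bibitem[Mah64]{Mah} K. Mahler, \emph{An inequality for the discriminant of a polynomial}, Michigan Math. J. \textbf{11} (1964), 257--262.

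\bibitem[Mar26]{Mar} D. E. Martin, \emph{NP-hardness of ideal lattice problems}, arXiv:2609.15813.

\bibitem[PS87]{PS} A. Paz and C. P. Schnorr, \emph{Approximating integer lattices by lattices with cyclic factor groups}, Proc. ICALP 1987, Lecture Notes in Comput. Sci. \textbf{267}, 386--393.

\bibitem[Wan26a]{WanA} D. Wan, \emph{Euclidean SVP is deterministically NP-hard to approximate within any constant factor}, arXiv:2608.12664.

\bibitem[Wan26b]{WanB} D. Wan, \emph{Euclidean SVP is NP-hard for cyclic lattices}, arXiv:2609.16711.

\end{thebibliography}

\end{document}
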